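\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\tW}{\widetilde W}
\newcommand{\oW}{\overline W}

\begin{document}

\title[A short proof of polynomial localization of the 2D-VRJP]
{A short proof of polynomial localization of the 2D-Vertex Reinforced
Jump Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sabot's theorem that the fractional moments
$\E(e^{su_y})$ of the mixing field of the Vertex Reinforced Jump Process on
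$\Z^2$ decay as a power of $|y|$ when the conductances are bounded. We shift
the field by $v$ and by $-v$, and divide the conductances by $\cosh\nabla v$.
The mean of the two new energies equals the original one up to an explicit
constant, and the estimate follows from two applications of the
Cauchy--Schwarz inequality. The only result quoted is that the mixing measure
has mass one.
\end{abstract}

\maketitle

Consider a locally finite graph $(V,E)$ whose edges carry conductances
$W_{i,j}=W_{j,i}>0$. The Vertex Reinforced Jump Process (VRJP) is a
continuous-time walk $(Y_t)_{t\ge0}$ on $V$ which is attracted to the sites
where it has already spent time. Given its past, it moves from its position
$i$ to a neighbour $j$ at rate
\[
W_{i,j}\Big(1+\int_0^t \mathbf 1_{\{Y_r=j\}}\,dr\Big).
\]

The study of this process began with Davis and Volkov \cite{DV}. Sabot and
Tarr\`es \cite{ST} showed that on a finite graph it is, up to a change of
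time, a Markov process in a random environment. The environment is given by a
field $(u_i)_{i\in V}$, the mixing field, whose law is a marginal of the
supersymmetric hyperbolic sigma model studied by Disertori, Spencer and
Zirnbauer \cite{DSZ}. On $\Z^d$, the VRJP is recurrent for small conductances
\cite{DS,ST,ACK}, and transient for large ones if $d\ge3$ \cite{DSZ,ST}.

On $\Z^2$, polynomial decay of the mixing field was obtained independently by
Sabot \cite{S} and by Kozma and Peled \cite{KP}. By the work of Sabot and Zeng
\cite{SZ}, it implies recurrence for all constant conductances. Both proofs
deform the field, as McBryan and Spencer \cite{MS} did for spin systems and
Merkl and Rolles \cite{MR} for the Edge Reinforced Random Walk. The difficulty
is that the interaction $\cosh(u_j-u_i)$ has an unbounded second derivative, so
the cost of a deformation is not bounded uniformly in $u$. Kozma and Peled
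control the large gradients by a comparison with percolation, and use a
deformation which depends on the field. Sabot uses a deterministic one. He
bounds a moment of its Radon--Nikodym derivative by a Taylor expansion, valid
for deformations of small gradient, and absorbs the remainder by lowering the
conductances. His argument was carried over to other hyperbolic sigma models
in \cite{BCHS,C}. One can also compare $\Z^2$ with a one-dimensional graph by
means of Poudevigne's monotonicity theorem \cite{P}, but the work then lies in
the proof of that theorem.

The purpose of this note is to show that the difficulty disappears if the two
shifts $u\pm v$ are combined with the conductances $W/\cosh\nabla v$. The
comparison of energies is then an identity, valid for all $u$ and $v$. There is
no Radon--Nikodym moment to estimate, no remainder to absorb and no smallness
condition on $\nabla v$ to check, and no result on electrical networks is
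needed.

The other ingredients come from earlier work. The plan of playing a shift
against the identity $\E(e^{u_y})=1$, and of using the normalization of the
mixing measure at lower conductances, is that of \cite{S}. Comparing a density
with the geometric mean of two opposite shifts is a classical device, see
Pfister \cite{Pf}, and it is used at fixed conductances in \cite{KP}. Our bound
on the sum over spanning trees is a form of the log-convexity noted in
\cite[Remark~2.3]{DSZ}. Finally, Lemma~\ref{lem} can be seen as a real
counterpart of Crawford's bound on the Fourier transform of the field
\cite[Section~2]{C}, where an imaginary shift produces the conductances
$W\cos\nabla v$.

\section{Statement of the results}

\subsection{The mixing field}
Let $(V,E)$ be finite and connected, and fix $i_0\in V$. We keep the notation
of \cite{S}. Thus $\nabla u_{i,j}=u_j-u_i$, the sum $\sum_{i\to j}$ runs over
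both orientations of every edge, and $\ttt_{i_0}$ is the set of spanning trees
with all edges directed towards $i_0$. For $u\in\R^V$, put
\[
H(W,u)=\frac12\sum_{i\to j}W_{i,j}\big(e^{\nabla u_{i,j}}-1\big),
\qquad
D_{i_0}(W,u)=\sum_{T\in\ttt_{i_0}}\ \prod_{(i,j)\in T}W_{i,j}e^{\nabla u_{i,j}},
\]
and
\begin{equation}\label{density}
\rho^W_{i_0}(u)=(2\pi)^{-(|V|-1)/2}\,e^{-H(W,u)}\sqrt{D_{i_0}(W,u)}.
\end{equation}
Let $\Q^W_{i_0}$ be the measure on $\Omega_{i_0}=\{u\in\R^V:\ u_{i_0}=0\}$
with density $\rho^W_{i_0}$ with respect to $du=\prod_{i\ne i_0}du_i$. The
following standard fact is the only result that our proof quotes.

\begin{theoA}[\cite{DSZ}; see also \cite{ST,STZ}]\label{thmA}
For every choice of positive conductances $W$ and of the root $i_0$, the
measure $\Q^W_{i_0}$ has total mass $1$.
\end{theoA}

This probability is the law of the mixing field: by \cite{ST}, the
time-changed VRJP started at $i_0$ is obtained by sampling $u$ from
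$\Q^W_{i_0}$ and then jumping at rates $\frac12W_{i,j}e^{\nabla u_{i,j}}$.
We include the proof of a well-known consequence of Theorem~\ref{thmA}.

\begin{coro}\label{ward}
For every $y\in V$ we have $\E^{\Q^W_{i_0}}(e^{u_y})=1$.
\end{coro}

\begin{proof}
Let $u\in\Omega_{i_0}$. Reversing the path from $y$ to $i_0$ is a bijection
from $\ttt_{i_0}$ to $\ttt_y$. It changes the sum of $\nabla u$ along that path
from $-u_y$ to $u_y$, so $D_y(W,u)=e^{2u_y}D_{i_0}(W,u)$. Since
\eqref{density} depends only on $\nabla u$, we get
$e^{u_y}\rho^W_{i_0}(u)=\rho^W_y(u-u_y)$. The map $u\mapsto u-u_y$ from
$\Omega_{i_0}$ onto $\Omega_y$ has Jacobian $\pm1$, so the integral of this
function is the mass of $\Q^W_y$, which is $1$.
\end{proof}

\subsection{Main result}
Let the edges of $\Z^2$ carry positive conductances. For $N\ge1$, the wired
box is the graph obtained by keeping $V_N=\Z^2\cap[-N,N]^2$ and merging all
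other vertices into a single vertex $\delta_N$. Loops are erased, and parallel
edges are merged by adding their conductances. We write $\Q^N$ for the law of
the mixing field of this graph with root $0$.

\begin{thm}\label{main}
Suppose that $W_{i,j}\le\oW<\infty$ on every edge of $\Z^2$. Let $0<s<1$ and
\[
\eta=\frac{\min(s,1-s)}{16\,(2\oW+1)}.
\]
Then for every $N\ge1$ and every $y\in V_N$,
\[
\E^{\Q^N}\big(e^{su_y}\big)\le\big(1+2|y|_\infty\big)^{-\eta}.
\]
\end{thm}

Since $1+2|y|_\infty\ge|y|_1\ge|y|_2\ge|y|_\infty$, the right-hand side is at
most $|y|^{-\eta}$ for each of these norms. So Theorem~\ref{main} contains
\cite[Theorem~1]{S}.

\begin{rmk}
Suppose that the conductances take one value on horizontal edges and one value
on vertical edges. Then this estimate and \cite[Remark~7]{SZ} show that almost
surely the VRJP on $\Z^2$ returns infinitely many times to each vertex, see
\cite[Theorem~2]{S}. We have nothing to change in that deduction.
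\end{rmk}

\section{Proof of Theorem~\ref{main}}

\subsection{An estimate on finite graphs}
In this subsection $(V,E)$ is any finite connected graph with positive
conductances. The root $i_0$ is fixed and omitted from the notation.

\begin{lem}\label{lem}
For every $y\in V$ and every $v:V\to\R$ with $v_{i_0}=0$,
\[
\E^{\Q^W}\big(e^{u_y/2}\big)\le K\,e^{-v_y/2},
\qquad\text{where}\quad
K=\prod_{\{i,j\}\in E}\big(\cosh\nabla v_{i,j}\big)^{W_{i,j}+\frac12}.
\]
\end{lem}

\begin{proof}
Set $c_{i,j}=\cosh\nabla v_{i,j}\ge1$ and $\tW_{i,j}=W_{i,j}/c_{i,j}$. As
$\cosh$ is even, $\tW$ is again a symmetric family of positive conductances.
Fix $u$, and give each directed edge the three weights
\[
a_{i,j}=W_{i,j}\,e^{\nabla u_{i,j}},
\qquad
a^\pm_{i,j}=\tW_{i,j}\,e^{\nabla u_{i,j}\pm\nabla v_{i,j}}.
\]
By the choice of $\tW$,
\begin{equation}\label{means}
a_{i,j}=\frac{a^+_{i,j}+a^-_{i,j}}2
\qquad\text{and}\qquad
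a_{i,j}=c_{i,j}\sqrt{a^+_{i,j}\,a^-_{i,j}}.
\end{equation}
Summing the first identity over the directed edges gives
\begin{equation}\label{energy}
H(W,u)=\frac{H(\tW,u+v)+H(\tW,u-v)}2-\sum_{e\in E}\big(W_e-\tW_e\big).
\end{equation}
A tree uses each edge at most once and $c_e\ge1$, so the second identity and
the Cauchy--Schwarz inequality give
\begin{equation}\label{trees}
\begin{split}
D(W,u)&\le\Big(\prod_{e\in E}c_e\Big)
\sum_{T\in\ttt}\ \prod_{(i,j)\in T}\sqrt{a^+_{i,j}\,a^-_{i,j}}\\
&\le\Big(\prod_{e\in E}c_e\Big)\sqrt{D(\tW,u+v)\,D(\tW,u-v)}.
\end{split}
\end{equation}
Insert \eqref{energy} and \eqref{trees} in \eqref{density}. Since
$W_e-\tW_e=W_e(1-1/c_e)\le W_e\ln c_e$, we obtain
\[
\rho^W(u)\le K\sqrt{\rho^{\tW}(u+v)\,\rho^{\tW}(u-v)}.
\]
Multiply by $e^{u_y/2}$, integrate over $\Omega$, and apply the
Cauchy--Schwarz inequality again:
\[
\E^{\Q^W}\big(e^{u_y/2}\big)\le
K\Big(\int e^{u_y}\rho^{\tW}(u+v)\,du\Big)^{1/2}
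\Big(\int\rho^{\tW}(u-v)\,du\Big)^{1/2}.
\]
Because $v_{i_0}=0$, the translations by $\pm v$ preserve $\Omega$ and $du$.
Hence the first integral equals $e^{-v_y}$ by Corollary~\ref{ward}, and the
second equals $1$ by Theorem~\ref{thmA}, both applied to $\tW$.
\end{proof}

\subsection{Application to the $\Z^2$ lattice}
Let $y\in V_N$ and $n=|y|_\infty\le N$. For $m\ge0$ put
\[
h_m=\sum_{k=0}^{m-1}\frac1{2k+1}\ \ge\ \int_0^m\frac{dx}{2x+1}
=\frac12\ln(1+2m).
\]
We apply Lemma~\ref{lem} in the wired box, with $i_0=0$ and
\[
v_i=\gamma\,h_{\min(|i|_\infty,\,n)}\quad(i\in V_N),
\qquad v_{\delta_N}=\gamma\,h_n,
\qquad \gamma=\frac1{4(2\oW+1)}.
\]
For $0\le k<n$, there are $4(2k+1)$ edges between $\{|i|_\infty=k\}$ and
$\{|i|_\infty=k+1\}$. They lie in $V_N$, have conductance at most $\oW$, and
satisfy $|\nabla v|=\gamma/(2k+1)$. On all other edges, including those at
$\delta_N$, we have $\nabla v=0$. As $\ln\cosh x\le x^2/2$,
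\[
\ln K\le\Big(\oW+\frac12\Big)\sum_{k=0}^{n-1}4(2k+1)\,
\frac{\gamma^2}{2(2k+1)^2}
=(2\oW+1)\gamma^2h_n=\frac{\gamma h_n}4 .
\]
Since $v_y=\gamma h_n$, the lemma yields
\begin{equation}\label{half}
\E^{\Q^N}\big(e^{u_y/2}\big)\le e^{-\gamma h_n/4}\le(1+2n)^{-\gamma/8}.
\end{equation}

Finally, $\varphi(s)=\ln\E^{\Q^N}(e^{su_y})$ is convex on $[0,1]$ by H\"older's
inequality, and $\varphi(0)=\varphi(1)=0$ by Theorem~\ref{thmA} and
Corollary~\ref{ward}. It lies below its chords over $[0,\frac12]$ and
$[\frac12,1]$, so by \eqref{half},
\[
\varphi(s)\le2\min(s,1-s)\,\varphi(\tfrac12)
\le-\frac\gamma4\min(s,1-s)\ln(1+2n)=-\eta\ln(1+2n).
\]
This proves Theorem~\ref{main}.\qed

\begin{rmk}
As $v$ is unrestricted, Lemma~\ref{lem} gives a resistance bound on every
finite connected graph. Let $R$ be the effective resistance between $i_0$ and
$y\ne i_0$ for the conductances $W_{i,j}+\frac12$. By definition, there is a
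function $g$ with $g_{i_0}=0$, $g_y=1$ and
$\sum_{\{i,j\}\in E}(W_{i,j}+\frac12)(\nabla g_{i,j})^2=1/R$. For $v=Rg/2$ we
have $\ln K\le R/8$ and $v_y/2=R/4$, whence
\[
\E^{\Q^W_{i_0}}\big(e^{u_y/2}\big)\le e^{-R/8}.
\]
The constant $1/8$ cannot be increased. Indeed, for a single edge of
conductance $W\to\infty$, we have $R\sim1/W$, and by Laplace's method the
left-hand side equals
\[
\sqrt{\frac W{2\pi}}\int_\R e^{-W(\cosh x-1)}\,dx=1-\frac1{8W}+O(W^{-2}).
\]
\end{rmk}

\medskip
\noindent\textbf{Note.}
The title of a recent work of Wang and Zeng \cite{WZ} announces exponential
decay of fractional moments on $\Z^2$, which the present method does not give.
We know that work only through a citation, so we have neither used it nor
compared its proof with ours.

\begin{thebibliography}{99}

\bibitem{ACK}
O.~Angel, N.~Crawford, and G.~Kozma.
Localization for linearly edge reinforced random walks.
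\emph{Duke Math. J.}, 163(5):889--921, 2014.

\bibitem{BCHS}
R.~Bauerschmidt, N.~Crawford, T.~Helmuth, and A.~Swan.
Random spanning forests and hyperbolic symmetry.
\emph{Comm. Math. Phys.}, 381:1223--1261, 2021.

\bibitem{C}
N.~Crawford.
Supersymmetric hyperbolic $\sigma$-models and decay of correlations in two
dimensions. arXiv:1912.05817, 2019.

\bibitem{DV}
B.~Davis and S.~Volkov.
Continuous time vertex-reinforced jump processes.
\emph{Probab. Theory Related Fields}, 123:281--300, 2002.

\bibitem{DS}
M.~Disertori and T.~Spencer.
Anderson localization for a supersymmetric sigma model.
\emph{Comm. Math. Phys.}, 300(3):659--671, 2010.

\bibitem{DSZ}
M.~Disertori, T.~Spencer, and M.~R. Zirnbauer.
Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model.
\emph{Comm. Math. Phys.}, 300(2):435--486, 2010.

\bibitem{KP}
G.~Kozma and R.~Peled.
Power-law decay of weights and recurrence of the two-dimensional VRJP.
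\emph{Electron. J. Probab.}, 26, paper no.~82, 2021.

\bibitem{MS}
O.~A. McBryan and T.~Spencer.
On the decay of correlations in $\mathrm{SO}(n)$-symmetric ferromagnets.
\emph{Comm. Math. Phys.}, 53(3):299--302, 1977.

\bibitem{MR}
F.~Merkl and S.~W.~W. Rolles.
Recurrence of edge-reinforced random walk on a two-dimensional graph.
\emph{Ann. Probab.}, 37(5):1679--1714, 2009.

\bibitem{Pf}
C.-E. Pfister.
On the symmetry of the Gibbs states in two dimensional lattice systems.
\emph{Comm. Math. Phys.}, 79:181--188, 1981.

\bibitem{P}
R.~Poudevigne-Auboiron.
Monotonicity and phase transition for the VRJP and the ERRW.
\emph{J. Eur. Math. Soc.}, 26, 2024. arXiv:1911.02181.

\bibitem{S}
C.~Sabot.
Polynomial localization of the 2D-Vertex Reinforced Jump Process.
\emph{Electron. Commun. Probab.}, 26:1--9, 2021. arXiv:1907.07949.

\bibitem{ST}
C.~Sabot and P.~Tarr\`es.
Edge-reinforced random walk, vertex-reinforced jump process and the
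supersymmetric hyperbolic sigma model.
\emph{J. Eur. Math. Soc.}, 17(9):2353--2378, 2015.

\bibitem{STZ}
C.~Sabot, P.~Tarr\`es, and X.~Zeng.
The vertex reinforced jump process and a random Schr\"odinger operator on
finite graphs.
\emph{Ann. Probab.}, 45(6A):3967--3986, 2017.

\bibitem{SZ}
C.~Sabot and X.~Zeng.
A random Schr\"odinger operator associated with the vertex reinforced jump
process on infinite graphs.
\emph{J. Amer. Math. Soc.}, 32(2):311--349, 2019.

\bibitem{WZ}
J.~Wang and X.~Zeng.
Exponential decay of fractional moments in the $H^{2|2}$ model on $\Z^2$.
Cited as reference~33 in \emph{On the First Return Time of the Linearly Edge
Reinforced Random Walk}, arXiv:2612.47168.

\end{thebibliography}

\end{document}
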